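\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\GG}{\mathbf{G}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\BBo}{\mathbf{B}^{\oplus}}
\newcommand{\PPo}{\mathcal{P}^{\oplus}}
\newcommand{\Sim}{\mathcal{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cleq}{\preccurlyeq}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\hgt}{ht}

\title[A short proof of the Corran--Picantin theorem]
{A short proof of the Corran--Picantin theorem\\ on braid groups of type $(e,e,r)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Corran and Picantin found a Garside structure for the braid group of the complex reflection group $\GG(e,e,r)$ and listed its simple elements. We give a short proof of their results. It rests on an isometric embedding of the Cayley graph of $\GG(e,e,r)$ in a product of complete bipartite graphs, which turns divisibility of simples into a comparison of coordinates. No word reversing, Garside criterion or property of Artin monoids is used.
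\end{abstract}

\maketitle

\section{Introduction}

To each finite complex reflection group, Brou\'e, Malle and Rouquier~\cite{bmr} attach a braid group, the fundamental group of its space of regular orbits. For a real reflection group, the braid group is the group of fractions of an Artin monoid, which is a Garside monoid~\cite{garside,brsa,del}. The simples of that monoid form a copy of the reflection group, and one simple divides another exactly when its inversion set is contained in that of the other.

We describe a substitute for inversion sets in the series $\GG(e,e,r)$. Once it is available, the Garside structure of Corran and Picantin~\cite{cp} can be established from scratch with almost no calculation.

\subsection{The groups $\GG(e,e,r)$ and $\BB(e,e,r)$}

Fix integers $e\geq1$ and $r\geq2$, and put $\zeta=\exp(2\pi\sqrt{-1}/e)$. The group $\GG(e,e,r)$ consists of the monomial $r\times r$ matrices whose non-zero entries are powers of $\zeta$ and have product~$1$. Its braid group is denoted by $\BB(e,e,r)$.

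Write $\langle xy\rangle^n$ for the alternating word $xyx\cdots$ of length~$n$. As in~\cite{cp}, the braid group enters only through the following result.

\begin{theorem}[\cite{bmr}]\label{th:bmr}
The group $\BB(e,e,r)$ has a presentation with generators $t_0,t_1,s_3,\dots,s_r$ and relations
\[
\begin{array}{lll}
(R_1)& s_js_ks_j=s_ks_js_k&\text{for }|j-k|=1,\\
(R_2)& s_js_k=s_ks_j&\text{for }|j-k|>1,\\
(P_1)& \langle t_1t_0\rangle^e=\langle t_0t_1\rangle^e,\\
(P_2)& s_3t_is_3=t_is_3t_i&\text{for }i=0,1,\\
(P_3)& s_jt_i=t_is_j&\text{for }i=0,1\text{ and }j\geq4,\\
(P_4)& (s_3t_1t_0)^2=(t_1t_0s_3)^2.
\end{array}
\]
Making the generators involutions gives a presentation of $\GG(e,e,r)$, in which they are reflections.
\end{theorem}

When $r=2$, relations involving $s_3$ are omitted, here and below.

\subsection{Earlier proofs}

The first Garside structure for $\BB(e,e,r)$ was the dual one of Bessis and Corran~\cite{bc}. We are concerned with the second, due to Corran and Picantin~\cite{cp}, who report that M.~Cummings also discovered it. We know of two published proofs.

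The proof in~\cite{cp} is syntactic. It checks the cube condition for word reversing, partly by appeal to the monoids of type~$A$ and of dual dihedral type, and applies a criterion of Dehornoy~\cite{dehornoy}. The Garside element comes from an embedding of the Artin monoid of type~$B_{r-1}$. The simples are then found by a further case analysis of least common multiples.

Neaime~\cite{neaime} works in the finite group. He constructs normal forms in $\GG(e,e,r)$ by an algorithm and proves that they are geodesic. With their help he determines an interval $[1,\lambda]$ and shows that it is a lattice. A general theorem of Michel on interval monoids then applies.

\subsection{The present approach}

We keep Neaime's interval, and his plan of studying it through joins of generators and a Matsumoto property. What is new, as far as we know, is a system of coordinates. Write an element of $\GG(e,e,r)$ as a row of coloured letters, and record, for each pair of letters, \emph{which of the two stands further right, and with what colour}. Word distance is then a sum of distances in complete bipartite graphs (Proposition~\ref{pr:distance}). This one formula replaces the normal forms. It describes the interval and its order at once, and it reduces the joins of generators to asking which of three letters comes last. The list of simples is obtained by inserting the letters one at a time.

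The remaining steps adapt standard arguments, credited where they occur. We prove them in full, so that the only results quoted are Theorem~\ref{th:bmr} and Ore's embedding theorem.

\medskip

Section~\ref{s:pres} recalls the presentation of~\cite{cp} and shows that it defines $\BB(e,e,r)$ (Theorem~\ref{th:pres}). Section~\ref{s:garside} proves that the associated monoid is Garside (Theorem~\ref{th:garside}) and determines its simples (Theorem~\ref{th:simples}). These are Theorems~2.1, 3.2 and~3.7 in the January 2009 arXiv version of~\cite{cp}.

\section{The Corran--Picantin presentation}\label{s:pres}

In this section we state the presentation and compare it with that of Theorem~\ref{th:bmr}.

\subsection{The presentation of type $(e,e,r)$}

The presentation $\PPo(e,e,r)$ has generating set
\[X=\{t_i\mid i\in\Z/e\}\cup\{s_3,\dots,s_r\}.\]
Its relations are $(R_1)$, $(R_2)$ and
\[
\begin{array}{lll}
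(R_3)& s_3t_is_3=t_is_3t_i&\text{for all }i,\\
(R_4)& s_jt_i=t_is_j&\text{for all }i\text{ and }j\geq4,\\
(R_5)& t_it_{i-1}=t_jt_{j-1}&\text{for }i\neq j.
\end{array}
\]
The monoid it defines is denoted by $\BBo(e,e,r)$.

\begin{theorem}\label{th:pres}
The group defined by $\PPo(e,e,r)$ is $\BB(e,e,r)$. Making the generators involutions gives a presentation of $\GG(e,e,r)$, in which they are reflections.
\end{theorem}

\subsection{The presentation defines $\BB(e,e,r)$}

Let $t_0,t_1$ be elements of a group and put $\tau=t_1t_0$. Following~\cite{cp}, extend them to the unique sequence $(t_i)_{i\in\Z}$ with $t_it_{i-1}=\tau$ for all~$i$. Given $\tau$, any one term determines the whole sequence. Say that $s$ \emph{braids with} $t$ if $sts=tst$.

\begin{lemma}\label{le:circle}
\textup{(a)} Relation $(P_1)$ holds if and only if $t_{i+e}=t_i$ for all~$i$.

\textup{(b)} Suppose that $s$ braids with $t_0$ and $t_1$. Then $(s\tau)^2=(\tau s)^2$ holds if and only if $s$ braids with every~$t_i$.
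\end{lemma}

\begin{proof}
(a) Grouping factors in pairs from the left gives $t_n\cdots t_1=\langle t_1t_0\rangle^n$. So $(P_1)$ reads $t_et_{e-1}\cdots t_1=t_0t_{e-1}\cdots t_1$, that is, $t_e=t_0$.

(b) Put $\Lambda=s\tau s$, so that the relation in question says that $\Lambda$ commutes with~$\tau$. Consider the three elements
\[
t_i\Lambda=(t_ist_i)t_{i-1}s,\qquad st_ist_{i-1}s,\qquad \Lambda t_{i-1}=st_i(t_{i-1}st_{i-1}).
\]
The first two agree exactly when $s$ braids with $t_i$, and the last two exactly when $s$ braids with~$t_{i-1}$. In particular $t_1\Lambda=\Lambda t_0$.

If $s$ braids with every $t_i$, then $\tau\Lambda=t_1t_0\Lambda=\Lambda t_0t_{-1}=\Lambda\tau$. Conversely, if conjugation by $\Lambda$ fixes $\tau$, then it sends $t_{i-1}$ to $t_i$ for all $i$, because it does so for $i=1$. The first and third elements above then agree, so $s$ braids with $t_i$ if and only if it braids with~$t_{i-1}$. Hence it braids with all of them.
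\end{proof}

\begin{remark}
The relation $(s\tau)^2=(\tau s)^2$ is not automatic: the transposition $s=(1\,2)$ braids with $t_0=(2\,3)$ and $t_1=(2\,4)$, but not with $t_2=(3\,4)$. This hypothesis is missing from the corresponding lemma in the January 2009 version of~\cite{cp}. The theorem is unaffected, since $(P_4)$ supplies it.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{th:pres}]
Adjoin to the presentation of Theorem~\ref{th:bmr} the redundant generators $t_i$ defined by $t_it_{i-1}=t_1t_0$. By Lemma~\ref{le:circle}, $(P_1)$ amounts to reading the indices modulo~$e$, and $(P_2)$ and $(P_4)$ together amount to~$(R_3)$. As every $t_i$ is a word in $t_0,t_1$ and their inverses, $(P_3)$ amounts to~$(R_4)$. This gives $\PPo(e,e,r)$. Finally, $\tau t_i=t_{i+2}t_{i+1}t_i=t_{i+2}\tau$ shows that each $t_i$ is conjugate to $t_0$ or $t_1$, so the second assertion follows from Theorem~\ref{th:bmr}.
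\end{proof}

\section{The Garside structure}\label{s:garside}

We first prove that $\BBo(e,e,r)$ is Garside and then list its simples. Throughout, $M=\BBo(e,e,r)$ and $W=\GG(e,e,r)$.

\subsection{Background on Garside monoids}

For $f,g$ in a monoid, write $f\cleq g$ when $f$ is a left divisor of~$g$. A \emph{Garside element} is an element whose left divisors and right divisors form the same finite generating set. A \emph{Garside monoid} is a cancellative monoid that has lcm's and gcd's on both sides and a Garside element, and in which the words representing any given element have bounded length~\cite{dp,ddgkm}. The \emph{simples} are the divisors of the least Garside element.

Ore's theorem states that a cancellative monoid in which any two elements have a common right multiple embeds in the group with the same presentation, and that this group is its group of fractions (see~\cite[Chapter~II]{ddgkm}).

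The relations of $M$ preserve word length. Thus elements of $M$ have a well-defined length, each has finitely many divisors, and $\cleq$ is a partial order.

\subsection{The monoid $\BBo(e,e,r)$ is Garside}

This subsection proves the main result.

\begin{theorem}\label{th:garside}
The monoid $\BBo(e,e,r)$ is Garside, and its least Garside element $\Delta$ is the lcm of the generators. Its group of fractions is $\BB(e,e,r)$. In particular, it is isomorphic to the submonoid of $\BB(e,e,r)$ generated by~$X$.
\end{theorem}

We begin in $W$, where we introduce the coordinates and study an interval. Then we lift this interval to~$M$.

\subsubsection{Coordinates}

Let $\varepsilon_1,\dots,\varepsilon_r$ be the standard basis of~$\C^r$. We write $w\in W$ as a row of $r$ entries, the $j$-th being $a^\alpha$ when $w\varepsilon_j=\zeta^\alpha\varepsilon_a$. We call $a$ the \emph{letter} of the entry and $\alpha\in\Z/e$ its \emph{colour}. Each of the letters $1,\dots,r$ occurs once, and the colours add up to~$0$.

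Send $s_j$ to the transposition of $\varepsilon_{j-1}$ and $\varepsilon_j$, and send $t_i$ to the involution $(2^i,1^{-i},3^0,\dots,r^0)$. We use the same names for the generators and their images. Under right multiplication,
\begin{itemize}
\item $s_j$ exchanges the entries in positions $j-1$ and $j$;
\item $t_i$ replaces the first two entries $(a^\alpha,b^\beta)$ by $(b^{\beta+i},a^{\alpha-i})$.
\end{itemize}
The relations $(R_1)$--$(R_5)$ are immediate from these rules, so we have a homomorphism $g\mapsto\overline g$ from $M$ to~$W$. Let $\ell$ be the word length on $W$ with respect to~$X$.

For letters $a<b$, let $K_{ab}$ be the complete bipartite graph with parts $\{a^\alpha\mid\alpha\in\Z/e\}$ and $\{b^\beta\mid\beta\in\Z/e\}$. Of the two entries of $w$ with letters $a$ and $b$, let $w_{ab}$ be the one further to the right. This vertex of $K_{ab}$ is the \emph{coordinate} of $w$ at the pair $\{a,b\}$. The identity has coordinates~$b^0$. The \emph{height} of a vertex of $K_{ab}$ is its distance from~$b^0$:
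\[
\hgt(b^0)=0,\qquad \hgt(a^\alpha)=1,\qquad \hgt(b^\beta)=2\quad(\beta\neq0).
\]

\begin{proposition}\label{pr:distance}
The set $X$ generates $W$, and for all $u,w\in W$ we have
\[\ell(u^{-1}w)=\sum_{a<b}\dist(u_{ab},w_{ab}).\]
\end{proposition}

\begin{proof}
Left multiplication by an element of $W$ renames the letters and shifts the colour of each letter by a fixed amount. It therefore preserves the sum, and we may take $u=1$. The sum is then $H(w)=\sum\hgt(w_{ab})$.

Right multiplication by a generator exchanges two neighbouring letters and moves the coordinate at that pair along an edge. It changes no other coordinate. For $t_i$, this is because the colours of the first two entries are seen by no other pair. So $H$ changes by $\pm1$, and any word for $w$ has length at least~$H(w)$.

It remains to show that if no generator lowers $H(w)$, then $w=1$. Let $a^\alpha,b^\beta$ be consecutive entries of such a $w$, where either $a^\alpha$ is the first entry or $\alpha=0$. Some generator, namely $t_\alpha$ or an $s_j$, changes the coordinate at this pair from $b^\beta$ to~$a^0$. If $a>b$, the height falls from $1$ to~$0$. If $a<b$ and $\beta\neq0$, it falls from $2$ to~$1$. Hence $a<b$ and $\beta=0$. Reading $w$ from the left, we find that its letters increase and that all colours after the first are zero. Then the first is zero too, and $w=1$.
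\end{proof}

For example, when $e=r=3$, the element $w=(3^2,1^0,2^1)$ has $w_{12}=2^1$, $w_{13}=1^0$ and $w_{23}=2^1$. The heights are $2,1,1$, so $\ell(w)=4$. A reduced word for it is $t_1t_0s_3t_2$.

In $W$, write $u\cleq w$ when $\ell(u)+\ell(u^{-1}w)=\ell(w)$, that is, when some reduced word for $w$ begins with a word for~$u$. In that case $v\mapsto uv$ is an order isomorphism from the interval $[1,u^{-1}w]$ onto $[u,w]$. For vertices $\xi,\eta$ of $K_{ab}$, write $\xi\leq\eta$ when $\xi=\eta$ or $\hgt(\xi)<\hgt(\eta)$.

\begin{corollary}\label{co:order}
We have $u\cleq w$ if and only if $u_{ab}\leq w_{ab}$ for all $a<b$.
\end{corollary}

\begin{proof}
By Proposition~\ref{pr:distance}, $u\cleq w$ holds exactly when every triangle inequality $\hgt(u_{ab})+\dist(u_{ab},w_{ab})\geq\hgt(w_{ab})$ is an equality. In a complete bipartite graph, equality means $u_{ab}\leq w_{ab}$.
\end{proof}

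\subsubsection{The interval}

Put $I=\{w\in W\mid w\cleq\lambda\}$, where
\[
\lambda=(1^{1-r},2^1,\dots,r^1)\ \text{ if }e\geq2,\qquad
\lambda=(r^0,\dots,2^0,1^0)\ \text{ if }e=1.
\]
If $e=1$, then $\lambda_{ab}=a^0$ and $I=W$. If $e\geq2$, then $\lambda_{ab}=b^1$, and Corollary~\ref{co:order} gives the following description, due in matrix form to Neaime~\cite{neaime}:
\begin{equation}\label{eq:I}
\parbox{0.8\textwidth}{$w\in I$ if and only if every entry of $w$ with a smaller letter somewhere to its left has colour $0$ or $1$.}
\end{equation}
In both cases $I$ contains~$X$.

Conjugation by $\lambda$ permutes $X$. Indeed, for $e\geq2$ it fixes each $s_j$ and sends $t_i$ to $t_{i+r}$, and for $e=1$ it reverses the list $t_0,s_3,\dots,s_r$. So it preserves $\ell$, and it follows that
\begin{equation}\label{eq:suffix}
u\cleq w\in I\quad\text{implies}\quad u^{-1}w\in I.
\end{equation}
For if $\lambda=uvz$ with lengths adding, then also $\lambda=vz(\lambda^{-1}u\lambda)$ with lengths adding.

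For distinct $x,y\in X$, exactly one defining relation has the form $x\cdots=y\cdots$. Let $m(x,y)\in W$ be the common value of its two sides.

\begin{lemma}\label{le:atoms}
Both sides of this relation are reduced words. If $w\in I$ satisfies $x\cleq w$ and $y\cleq w$, then $m(x,y)\cleq w$. In particular, $m(x,y)\in I$.
\end{lemma}

\begin{proof}
Call a coordinate \emph{trivial} if its height is zero. A generator has one non-trivial coordinate: $(t_i)_{12}=1^{-i}$ and $(s_j)_{j-1,j}=(j-1)^0$. We list the non-trivial coordinates of $m=m(x,y)$ and compare them with those of $w$, using Corollary~\ref{co:order}. In each case their heights add up to the length of the relation, which gives the first assertion.

\emph{Relations $(R_2)$ and $(R_4)$.} The non-trivial coordinates of $m$ are that of $x$ and that of $y$, so $m\cleq w$.

\emph{Relation $(R_5)$.} Here $e\geq2$, and the only one is $m_{12}=2^1$. The vertex $w_{12}$ lies above two vertices of height $1$, so it has height~$2$. Since $w\in I$, it is~$2^1$.

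\emph{Relations $(R_1)$ and $(R_3)$.} Up to exchanging $x$ and $y$, there are consecutive letters $a<b<c$ and a colour $\alpha$ with $x_{ab}=a^\alpha$ and $y_{bc}=b^0$. The element $m$ has entries $c^{-\alpha},b^0,a^\alpha$ in positions $a,b,c$, so its non-trivial coordinates are $m_{ab}=m_{ac}=a^\alpha$ and $m_{bc}=b^0$. We are given $a^\alpha\leq w_{ab}$ and $b^0\leq w_{bc}$, and we need $a^\alpha\leq w_{ac}$. Look at which of $a,b,c$ comes last in~$w$.
\begin{itemize}
\item If it is $a$, then $w_{ac}=w_{ab}=a^\alpha$.
\item If it is $c$, its colour is non-zero because $b^0\leq w_{bc}$. So $w_{ac}$ has height~$2$.
\item It cannot be $b$, whose colour would be non-zero by $a^\alpha\leq w_{ab}$ and zero by $b^0\leq w_{bc}$.
\end{itemize}
For the last assertion of the lemma, take $w=\lambda$.
\end{proof}

The next argument is that of Bj\"orner, Edelman and Ziegler~\cite{bez}.

\begin{lemma}\label{le:joins}
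Any two elements $v,w$ of $I$ have a join $v\vee w$ in~$I$.
\end{lemma}

\begin{proof}
We use descending induction on the length of a common lower bound $u$ of $v$ and~$w$. If $u$ equals $v$ or $w$, there is nothing to prove. Otherwise choose generators $x,y$ with $u\prec ux\cleq v$ and $u\prec uy\cleq w$. If $x=y$, replace $u$ by~$ux$.

Suppose $x\neq y$. For any $z\in I$ above $ux$ and $uy$, Lemma~\ref{le:atoms} applies to $u^{-1}z$ by~\eqref{eq:suffix}, and shows that $n=u\,m(x,y)$ lies above $ux$ and $uy$ and below~$z$. Taking $z=\lambda$ gives $n\in I$, so $n=ux\vee uy$. By induction $v\vee n$ exists, since both terms lie above $ux$. Likewise $(v\vee n)\vee w$ exists, since both terms lie above~$uy$. This is the join of $v$ and $w$, as all their common upper bounds in $I$ lie above~$n$.
\end{proof}

\subsubsection{Garside element}

We lift $I$ to $M$ as in Matsumoto's theorem for Coxeter groups~\cite{matsumoto}.

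\begin{lemma}\label{le:lift}
All reduced words for an element $w\in I$ represent the same element $[w]$ of~$M$. The element $\Delta=[\lambda]$ is a Garside element, and $w\mapsto[w]$ is an order isomorphism from $I$ onto the set $\Sim$ of its divisors, ordered by left divisibility.
\end{lemma}

\begin{proof}
We use induction on $\ell(w)$. Two reduced words for $w$ with the same first letter are equal in $M$, by~\eqref{eq:suffix} and induction. If they begin with distinct letters $x$ and $y$, then $m(x,y)\cleq w$ by Lemma~\ref{le:atoms}. Append a reduced word for $m(x,y)^{-1}w$ to each side of the relation $x\cdots=y\cdots$. This gives reduced words for $w$ that begin with $x$ and with $y$ and are equal in $M$, so the first case finishes the induction.

If $u\cleq w\in I$, then $[w]=[u][u^{-1}w]$. Conversely, if $[w]=gh$, then a word for $g$ followed by a word for $h$ has length $\ell(w)$, so it is a reduced word for~$w$. Hence $\overline g\cleq w$, $g=[\overline g]$ and $h=[\overline g^{\,-1}w]$. This gives the order isomorphism onto the left divisors of $\Delta$. It also shows that the right divisors are the elements $[u^{-1}\lambda]$ with $u\in I$. By~\eqref{eq:suffix}, the injection $u\mapsto u^{-1}\lambda$ maps the finite set $I$ into itself, hence onto itself. So the two sets of divisors agree, and they contain~$X$.
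\end{proof}

Thus $\Sim$ is closed under taking left and right divisors, and it maps injectively to~$W$. So we may \emph{cancel in $\Sim$}: if $pc=pc'$ lies in $\Sim$, then $c=c'$. By Lemma~\ref{le:joins}, any $p,q\in\Sim$ have a join $p\vee q$ in $\Sim$, and we define $p\backslash q\in\Sim$ by $p(p\backslash q)=p\vee q$. By Lemma~\ref{le:atoms}, the two sides of each relation represent an element of~$\Sim$.

\subsubsection{Cancellation and lcm's}

The following lemma is a version of Theorem~H of Garside~\cite{garside}. It stands in for the general theorem on interval monoids (see~\cite{michel,ddgkm}), and its proof is a confluence argument in the manner of Newman~\cite{newman}.

\begin{lemma}\label{le:key}
Let $p,q\in\Sim$ and $g,h\in M$ satisfy $pg=qh$. Then $g=(p\backslash q)z$ and $h=(q\backslash p)z$ for some $z\in M$.
\end{lemma}

\begin{proof}
We use induction on the length of $f=pg=qh$. The claim is clear if $p$ or $q$ is $1$, so assume that neither is. A \emph{splitting} of $f$ is a pair $(n,k)\in\Sim\times M$ with $n\neq1$ and $nk=f$. Say that a splitting $(n',k')$ \emph{extends} $(n,k)$ if $n'=nc$ and $k=ck'$ for some~$c$. This partially orders the finite set of splittings.

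Any two extensions $(nc,k_1)$ and $(nd,k_2)$ of $(n,k)$ have a common extension. Indeed, $c,d\in\Sim$, and $k=ck_1=dk_2$ is shorter than~$f$. By induction, $k_1=(c\backslash d)k_3$ and $k_2=(d\backslash c)k_3$ for some~$k_3$. Write $\Delta=nn^*$. Cancelling in $\Sim$, we see that $c$ and $d$ left-divide $n^*\in\Sim$, hence so does $c\vee d$. Therefore $n(c\vee d)\in\Sim$, and $(n(c\vee d),k_3)$ extends both splittings. It follows that each splitting has a unique maximal extension, which it shares with all its extensions.

A word for $f$ gives a splitting, by cutting after the first letter, and every splitting extends one of this kind. Suppose that two words for $f$ differ by one application of a relation. If the relation does not involve the first letter, the two splittings are equal. If it does, cutting just after the relation gives a common extension. So all splittings of $f$ have the same maximal extension $(n,k)$.

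In particular, $(n,k)$ extends $(p,g)$ and $(q,h)$. Then $n=(p\vee q)c$ for some $c$, and cancelling in $\Sim$ gives $g=(p\backslash q)ck$ and $h=(q\backslash p)ck$.
\end{proof}

\subsubsection{Proof of Theorem~\ref{th:garside}}

Since $\Sim$ generates $M$, the case $p=q$ of Lemma~\ref{le:key} shows that $M$ is left cancellative. The general case shows that $p\vee q$ is the right lcm of $p$ and $q$ in the whole of~$M$.

Let $\Sim^j$ be the set of products of $j$ elements of $\Sim$. We show by induction on $j+k$ that $f\in\Sim^j$ and $g\in\Sim^k$ have a right lcm $fg'=gf'$ with $f'\in\Sim^j$ and $g'\in\Sim^k$. The case $j=k=1$ has just been done, so by symmetry let $j\geq2$, and write $f=pf_1$ with $p\in\Sim$ and $f_1\in\Sim^{j-1}$. Take the lcm $pg_1=gp'$ of $p$ and $g$, and then the lcm $f_1g'=g_1f_1'$ of $f_1$ and~$g_1$. By left cancellation, $fg'=gp'f_1'$ is the lcm of $f$ and~$g$.

The left gcd of two elements is the right lcm of their finitely many common left divisors. Reversing words and replacing each $t_i$ by $t_{-i}$ preserves the relations, so it defines an anti-automorphism of $M$, as observed in~\cite{cp}. This gives right cancellation, left lcm's and right gcd's. With Lemma~\ref{le:lift}, we conclude that $M$ is Garside. Ore's theorem and Theorem~\ref{th:pres} identify its group of fractions with $\BB(e,e,r)$.

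Finally, let $w\in I$ be the join of~$X$. If $e=1$, each letter $b-1$ stands to the right of $b$ in $w$, so $w=\lambda$. If $e\geq2$, then $w_{12}=2^1$ by Lemma~\ref{le:atoms}. Moreover, if the letter $b-1\geq2$ has colour $1$ in $w$, then $s_b\cleq w$ and~\eqref{eq:I} force $w_{b-1,b}=b^1$. By induction on $b$, again $w=\lambda$. So $\Delta$ is the lcm of~$X$. Every Garside element is a multiple of each generator, hence of~$\Delta$. \qed

\subsection{The simples of $\BBo(e,e,r)$}

For $e=1$, Lemma~\ref{le:lift} recovers the usual bijection between simple braids and permutations. Assume now $e\geq2$, and put
\[
\Lambda_2=\tau=t_1t_0,\qquad \Lambda_k=s_k\cdots s_3\,\tau\,s_3\cdots s_k\quad(3\leq k\leq r).
\]
The only relation that applies to one of the words
\begin{equation}\label{eq:words}
s_k\cdots s_3\,t_it_{i-1}\,s_3\cdots s_k\qquad(i\in\Z/e)
\end{equation}
is $(R_5)$. So these are all the words for $\Lambda_k$, and the left divisors of $\Lambda_k$ are given by their prefixes.

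\begin{theorem}\label{th:simples}
For $e\geq2$, we have $\Delta=\Lambda_2\Lambda_3\cdots\Lambda_r$. The simples of $\BBo(e,e,r)$ are exactly the products $p_2p_3\cdots p_r$ in which each $p_k$ is a left divisor of $\Lambda_k$, and each simple has only one such expression.
\end{theorem}

\begin{proof}
Let $W_k$ be the subgroup of $W$ fixing $\varepsilon_{k+1},\dots,\varepsilon_r$, so that $W_1=\{1\}$. Take $u\in W_{k-1}$ and multiply it on the right by the letters of a word~\eqref{eq:words}, one at a time. The letter $k$ travels through positions $k,\dots,2$ with colour~$0$, reaches position $1$ with colour~$i$, and returns through positions $2,\dots,k$ with colour~$1$. Each step affects only the coordinate at one pair $\{a,k\}$ with $a<k$. It moves this coordinate from height $0$ to height $1$ on the way out, and from height $1$ to the vertex $k^1$ on the way back. Hence, for every left divisor $p$ of $\Lambda_k$:
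\begin{itemize}
\item $\ell(u\overline p)$ is the sum of $\ell(u)$ and the length of $p$;
\item $u\overline p\in I$ if and only if $u\in I$.
\end{itemize}
When $u\in I$, it follows that $[u\overline p]=[u]p$.

The position and colour of $k$ in $u\overline p$ do not depend on $u$, and they determine~$p$. The possibilities are position $1$ with any colour, and positions $2,\dots,k$ with colour $0$ or~$1$. By~\eqref{eq:I}, these include every possibility for the letter $k$ in an element $w\in I\cap W_k$. So there is exactly one $p$ with $w\overline p^{\,-1}\in W_{k-1}$, and then $w\overline p^{\,-1}\in I$.

Thus $(u,p)\mapsto u\overline p$ is a bijection from $(I\cap W_{k-1})\times\{p\mid p\cleq\Lambda_k\}$ onto $I\cap W_k$. The description of the simples follows by induction on $k$ and Lemma~\ref{le:lift}. Choosing $p_k=\Lambda_k$ for every $k$ leaves each letter $k\geq2$ in position $k$ with colour $1$, which gives~$\lambda$.
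\end{proof}

Counting the prefixes of the words~\eqref{eq:words} by length recovers the enumeration in~\cite{cp}.

\begin{corollary}
For $e\geq2$, the length generating polynomial of the simples is
\[
\prod_{k=2}^{r}\bigl(1+q+\cdots+q^{k-2}+eq^{k-1}+q^{k}+\cdots+q^{2k-2}\bigr).
\]
In particular, there are $\prod_{k=2}^r(2k-2+e)$ simples.
\end{corollary}

\subsection{Conclusion}

For $e=1$, each $K_{ab}$ is a single edge, and the coordinates of a permutation record its inversions. For general $e$, the graph $K_{ab}$ is the Cayley graph of the dihedral group $\GG(e,e,2)$ with respect to all its reflections. So an element of $\GG(e,e,r)$ has one dihedral element, in place of one bit, for each pair of letters. It is natural to ask whether this persists outside the infinite series.

\begin{question}
Which exceptional complex reflection groups have a generating set of reflections whose Cayley graph embeds isometrically in a product of Cayley graphs of subgroups of rank at most two?
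\end{question}

\end{document}
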